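\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Diagonal Ramsey numbers of half-loose uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is \emph{half-loose} if at least $k/2$ vertices of each edge have degree one. For $k\ge4$ this class contains the loose cycles and, more generally, the expansion of every graph. Omidi and Shahsiah determined the diagonal Ramsey number of loose cycles for $k\ge8$. We extend their formula to the whole class under a polynomial bound on the degrees. For each $k\ge4$ there is $c>0$ such that every half-loose $\HH$ with $m$ edges and maximum degree at most $cm^c$ satisfies
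\[
R(\HH,\HH)=|\HH|+\tau(\HH)-1,
\]
where $|\HH|$ is the number of vertices and $\tau(\HH)$ is the vertex cover number. The formula holds asymptotically when the maximum degree is $o(m)$. The number $k/2$ and the condition $o(m)$ are best possible, and the exact formula can fail at maximum degree of order $\sqrt m$.

\medskip
\noindent{\small\textbf{Keywords:} Ramsey number, Uniform hypergraph, Loose cycle, Expansion, Vertex cover.\\
AMS subject classification: 05C65, 05C55, 05D10.}
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(\HH,\HH)$ of a $k$-uniform hypergraph $\HH$ is the least $N$ for which any red-blue coloring of the $k$-subsets of an $N$-set contains a monochromatic copy of $\HH$. We assume that $\HH$ has no isolated vertices. Its numbers of vertices and edges are $|\HH|$ and $\|\HH\|$, its maximum degree is $\Delta(\HH)$, and $\tau(\HH)$ is the least size of a \emph{cover}, a set of vertices meeting all edges. The \emph{expansion} $G^k$ of a graph, or of a hypergraph of smaller uniformity, is obtained by enlarging every edge of $G$ to size $k$ with new vertices of its own. The \emph{loose cycle} $\mathcal C^k_n$ is the expansion of a cycle of length $n$. A \emph{star} is the expansion of a graph $K_{1,d}$ with $d\ge1$.

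The Ramsey number of loose cycles was found asymptotically by Haxell et al.\ \cite{Hax} for $k=3$ and by Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} for all $k$. Gy\'arf\'as and Raeisi \cite{GR} obtained the exact value for cycles of length three and four. Omidi and Shahsiah settled the case $k=3$ in \cite{OS3} and then proved the following.

\begin{theorem}[\cite{OS}]\label{OS}
If $k\ge8$ and $n\ge2$, then $R(\mathcal C^k_n,\mathcal C^k_n)=(k-1)n+\lfloor\frac{n-1}2\rfloor$.
\end{theorem}

Later work \cite{OS4,OSk,Sh} covers odd $n$ for $k=4$ and several off-diagonal cases.

The lower bound in Theorem \ref{OS} makes sense for any hypergraph. Among $|\HH|+\tau(\HH)-2$ vertices fix $\tau(\HH)-1$, color the edges meeting them blue, and color the other edges red. There is no monochromatic $\HH$, so
\begin{equation}\label{lower}
R(\HH,\HH)\ge|\HH|+\tau(\HH)-1.
\end{equation}
Theorem \ref{OS} says that loose cycles attain this bound. So do matchings, by a theorem of Alon, Frankl and Lov\'asz \cite{AFL}; see \cite{BES,OR} for results on many disjoint copies of a fixed graph or hypergraph. For general expansions, earlier work has concentrated on the order of magnitude. We mention the study of hedgehogs, the expansions of complete graphs and hypergraphs \cite{ABP,CFR,DGHY,FL}, and the linear bounds for sparse hypergraphs in \cite{FSSTZ}.

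Call a $k$-uniform hypergraph \emph{half-loose} if every edge has at least $k/2$ vertices of degree one. The remaining vertices may be arranged in any way, so Theorem \ref{OS} suggests the following question.

\begin{question}\label{Q}
Which half-loose hypergraphs attain the bound \eqref{lower}?
\end{question}

Our main result says that all of them do, provided that the maximum degree is at most a small power of the size.

\begin{theorem}\label{main}
For every $k\ge4$ there is $c>0$ such that every half-loose $k$-uniform hypergraph $\HH$ with $\Delta(\HH)\le c\|\HH\|^c$ satisfies
\[
R(\HH,\HH)=|\HH|+\tau(\HH)-1.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $k\ge4$ and let $G$ be any graph without isolated vertices such that $\Delta(G)\le c\|G\|^c$. Then
\[
R(G^k,G^k)=|G|+(k-2)\|G\|+\tau(G)-1.
\]
\end{corollary}

When $G$ is a long cycle this is the formula of Theorem \ref{OS}, now for all $k\ge4$. The corollary applies equally to all large grids, hypercubes and bounded-degree expanders. Theorem \ref{main} also covers long cycles and paths whose consecutive edges share $\ell\le k/4$ vertices; paths with larger overlaps than loose paths were studied by Peng \cite{Peng}. With no restriction on the degrees we prove the following.

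\begin{theorem}\label{asym}
For every $k\ge4$ there is $c>0$ such that every half-loose $k$-uniform hypergraph $\HH$ with $m$ edges and maximum degree $\Delta$ satisfies
\[
R(\HH,\HH)\le|\HH|+\tau(\HH)+c^{-1}(\Delta/m)^c\,m.
\]
\end{theorem}

Thus \eqref{lower} is asymptotically tight whenever $\Delta=o(m)$. Neither theorem survives the removal of its hypotheses.

\begin{proposition}\label{sharp}
Let $k\ge3$.
\begin{itemize}
\item[\rm(i)] If $\HH$ consists of $t$ disjoint stars with $d>2kt$ edges each, then $R(\HH,\HH)\ge|\HH|+\lfloor\frac{d-1}k\rfloor-t$.
\item[\rm(ii)] For every $c>0$ there is a sequence of $k$-uniform hypergraphs $\HH$, with $\lceil k/2\rceil-1$ vertices of degree one in each edge, such that $\Delta(\HH)\le c\|\HH\|^c$, $\tau(\HH)=o(|\HH|)$ and $R(\HH,\HH)\ge(2-o(1))|\HH|$.
\end{itemize}
\end{proposition}

Part (i) with $d=2kt+1$ shows that the exact formula can fail with $\Delta\le\sqrt{3km}$. With $t$ fixed, it shows that the asymptotic formula needs $\Delta=o(m)$. By part (ii), the number $k/2$ is best possible for every $k$, and Corollary \ref{cor} is false for $k=3$.

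In view of \eqref{lower}, only upper bounds remain to be proved in Theorem \ref{main}. Section 2 describes the argument. Section 3 contains the definitions and lemmas, whose proofs are collected in Appendix A together with that of Proposition \ref{sharp}. Theorems \ref{main} and \ref{asym} are proved in Section 4, and Section 5 lists some open problems.

\section{Outline of the proof of Theorem \ref{main}}

Split each edge of $\HH$ into a \emph{core} of size $\lfloor k/2\rfloor$ and a \emph{tail} of vertices of degree one. After the cores are placed, we must find disjoint tails of the right color. We attempt this fractionally in both colors at once. Each attempt assigns prices to the vertices, which measure how much they are in demand as tail vertices. We place the blue cores on the vertices that are cheapest for red, and the red cores on those cheapest for blue. This prescription is circular, and we satisfy it with Kakutani's fixed point theorem, in the manner of the existence proof for market equilibria \cite{AD}.

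A red core $p$ and a blue core $q$ fit into one edge, with one more vertex if $k$ is odd. If that edge is red, it gives $p$ a cheap tail, and if it is blue, it gives $q$ a cheap tail. A count shows that $|\HH|+\tau(\HH)-1$ vertices are just enough for this. There are two cases.

\medskip\noindent\textbf{Case 1: the count has room to spare in both colors.}
Then one color finds tails for almost all its cores, and we round its fractional solution to a copy of $\HH$.

\medskip\noindent\textbf{Case 2: the count is tight in one color.}
Then the prices are nearly constant outside a set of about $\tau(\HH)$ vertices. This forces part of the structure of the coloring behind \eqref{lower}, and we embed $\HH$ directly.

\medskip
Case 2 needs many edges of $\HH$ to lie in components that are not stars. If most edges lie in stars, we remove stars in both colors simultaneously, following the idea used for multiple copies in \cite{AFL,BES}. Either we save enough vertices to be in Case 1, or the color of an edge essentially depends only on how many of its vertices lie in a fixed set.

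\section{Preliminaries}

Fix $k\ge4$ and put $s=\lfloor k/2\rfloor$, $r=k-s$ and $h=r-s\in\{0,1\}$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. We use two known results.

\begin{theorem}[Molloy and Reed \cite{MR}]\label{MR}
Let $2\le j\le k$ and $0<\alpha\le1/2$. A $j$-uniform hypergraph with degrees at most $M$ and pair degrees at most $\alpha M$ has chromatic index at most $(1+O(\alpha^{1/j}\log^4(1/\alpha)))M$.
\end{theorem}

The second is the local lemma for permutations \cite{ES,LS}; see \cite[Theorem 1.1]{HS}, where one takes $\mu$ to be twice the probability.

\begin{theorem}\label{LLL}
Let $\phi$ be the union of independent uniformly random bijections between disjoint sets. Consider a family of events, each prescribing $k$ values of $\phi$. Suppose that for each element of the domain or of the range, the probabilities of the events involving it sum to at most $1/(8k)$. Then with positive probability none of the events occurs.
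\end{theorem}

Let $\HH$ be half-loose, with $v$ vertices, $m$ edges, cover number $\tau$ and maximum degree at most $\Delta$. In each edge choose $r$ vertices of degree one, its \emph{tail}. The other $s$ vertices are its \emph{core}. Let $X$ be the union of the cores, so $|X|=v-rm$. Let $m'$ be the number of edges in components that are not stars, and put $\sigma=m'/(k^2\Delta^3)$.

\begin{lemma}\label{chain}
There are sets $X_1\subseteq\dots\subseteq X_k$ such that every edge has at least $j$ vertices in $X_j$, $X_s=X$, $|X_1|=\tau$, and
\[
|X_j|\le\tau+(j-1)m-\sigma\quad(j\ge2),\qquad |X_j|=v-(k-j)m\quad(j\ge s).
\]
\end{lemma}

Put $L_1=X_1$ and $L_j=X_j\setminus X_{j-1}$ for $2\le j\le s$. Order each core so that its $j$th vertex lies in $X_j$.

\begin{remark}\label{setting}\rm
The following assumptions hold in the rest of this section. The integer $C$ is sufficiently large in terms of $k$, $0<\eps\le1/C$, and
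\[
\zeta=\eps^C,\quad\eta=\zeta^C,\quad\gamma=\eta^C,\quad\rho=\gamma^C,\quad\kappa=\rho^C,\quad D=\lceil\kappa^{-C}\rceil,\quad m\ge D^C\Delta .
\]
The $k$-subsets of a set $V$ are colored red ($R$) and blue ($B$), where $N=|V|$ satisfies $v+\tau-1\le N\le(k+2)m$. The color other than $i$ is denoted by $i'$. We say that we are in the \emph{exact setting} if moreover $N=v+\tau-1$ and $\Delta\le1/\eps$. In that case $\tau\ge m/\Delta\ge\eps m$.
\end{remark}

For functions $f,w$ on $V$ write $f(A)=\sum_{u\in A}f(u)$, $|f|=f(V)$ and $\langle w,f\rangle=\sum_uw(u)f(u)$. Put $l_j=|L_j|+4\gamma N$ and $l=l_1+\dots+l_s$. Lemma \ref{chain} gives $N-2|X|\ge m-1$, and so
\begin{equation}\label{room}
N-2l\ge m/2+\eta N.
\end{equation}

A \emph{placement} is a sequence $x=(x_1,\dots,x_s)$ of nonnegative functions on $V$ with $|x_j|=l_j$ and $\hat x:=x_1+\dots+x_s\le1$. It defines a distribution $\mu_x$ on $V^s$ as follows. Choose a uniformly random edge of $\HH$ and map the vertices of its ordered core independently, using the distribution $x_j/l_j$ for a vertex of $L_j$. Each $x_j/l_j$ is bounded by $1/(\gamma N)$. When convenient we identify a tuple with the set of its entries.

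An \emph{$i$-completion} of an $s$-tuple or $s$-set $p$ is an $r$-set $T$ such that $p\cup T$ is a $k$-set of color $i$. A measure on sets or tuples is \emph{$\beta$-spread} if those containing a given vertex have mass at most $1/(\beta N)$, and those containing two given vertices have mass at most $1/(\beta DN)$. An \emph{$i$-offer} for $p\in V^s$ is a $\kappa$-spread measure $\pi_p$ on the $i$-completions of $p$, of total mass $|\pi_p|\le1$. A placement $x$ with an $i$-offer for each $p$ has \emph{deficiency} $\E_{p\sim\mu_x}(1-|\pi_p|)$ and \emph{load}
\[
\Lambda(u)=m\sum_p\mu_x(p)\sum_{T\ni u}\pi_p(T)\qquad(u\in V).
\]

Call $p$ \emph{$(i,\delta)$-poor} if some set of at most $\delta N$ vertices meets all its $i$-completions; sets with few completions play a similar role in \cite{CFR}. A placement $x$ is \emph{$(i,\delta)$-obstructed} if there is a $\gamma^3$-spread probability distribution on the $(i,\delta)$-poor tuples in $\supp\mu_x$ with distinct entries.

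\begin{lemma}\label{round}
Let $\delta\in\{\rho,\rho^4\}$. Suppose that a placement $x$ is not $(i,\delta)$-obstructed and has $i$-offers with deficiency at most $\delta^2$ and load $\Lambda\le(1-2\gamma)(1-\hat x)$. Then there is a copy of $\HH$ in color $i$.
\end{lemma}

A \emph{price function} is a map $w:V\to[0,2]$. The \emph{value} of an offer is $\sum_T\pi_p(T)(1-w(T))$. A function $0\le f\le a$ is a \emph{cheapest part} of $a$ if it minimizes $\langle w,f\rangle$ among such functions with the same $|f|$. Equivalently, $w(u)\le w(u')$ whenever $f(u)>0$ and $f(u')<a(u')$. A placement $y$ is \emph{sorted under $a$} if each sum $y_1+\dots+y_j$ is a cheapest part of $a$. Fix a continuous function $\lambda:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\eta^2]$ and $0$ on $[2\eta^2,\infty)$.

\begin{lemma}\label{eq}
There are placements $x^i$, price functions $w^i$ and $i$-offers $\pi^i_p$, for $i\in\{R,B\}$, with the following properties. Here $a^i=1-\hat x^i$, $I_i=\langle w^i,a^i\rangle/m$ and $\lambda_i=\lambda(I_i)$, and all prices refer to $w^i$.
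\begin{itemize}
\item[\rm(i)] Each $\pi^i_p$ has maximum value among the $i$-offers for $p$.
\item[\rm(ii)] The load $\Lambda^i$ of $x^i$ with these offers satisfies $\Lambda^i\le(1-2\gamma)a^i$, with equality wherever $w^i>0$.
\item[\rm(iii)] There are a placement $y^i$ sorted under $a^i$ and a cheapest part $g^i$ of $a^i$ with $|g^i|=N-l-\eta N$ such that
\[
x^{i'}_j=(1-\lambda_i)y^i_j+\lambda_il_jg^i/|g^i|\qquad(1\le j\le s).
\]
\end{itemize}
\end{lemma}

The remaining lemmas deal with structured colorings. An $s$-set $q\subseteq A\subseteq V$ is \emph{pure in $A$} if some set $Y(q)$ of at most $k\Delta$ vertices meets every blue completion of $q$ that lies in $A$.

\begin{lemma}\label{pure}
In the exact setting, suppose that for some $A\subseteq V$ there are disjoint sets, pure in $A$, that cover at least $v-\zeta N$ vertices. Then there is a monochromatic $\HH$.
\end{lemma}

\begin{lemma}\label{SU}
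In the exact setting, let $S,U\subseteq V$ be disjoint, with $|S|\ge\tau-\eta N$ and $|U|\ge rm+\tau/2$. Suppose that at most $\eta N^k$ red edges meet $S$ and have at least $s$ vertices in $U$. Then there is a monochromatic $\HH$.
\end{lemma}

For distinct vertices write $u\to u'$ if there are $2k\Delta$ disjoint $(k-1)$-sets $T$ such that $T\cup\{u\}$ is a red edge and $T\cup\{u'\}$ is a blue edge.

\begin{lemma}\label{twins}
In the exact setting, suppose that there are no vertices with $u\to u'\to u''$, where $u''=u$ is allowed. Then there is a monochromatic $\HH$.
\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{asym}}

Both theorems will follow from the next statement.

\begin{proposition}\label{key}
Under the assumptions of Remark \ref{setting} there is a monochromatic $\HH$ if
\begin{itemize}
\item[\rm(a)] $N\ge v+\tau+\eps m$, or
\item[\rm(b)] we are in the exact setting and $\sigma\ge\eps m$.
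\end{itemize}
\end{proposition}

\noindent\textbf{Proof.}
Suppose that there is no monochromatic $\HH$, and take the objects given by Lemma \ref{eq}. Write $\mu^i=\mu_{x^i}$, and let $\val_i(p)\ge0$ be the value of $\pi^i_p$. By Lemma \ref{eq}(ii),
\begin{equation}\label{budget}
(1-2\gamma)I_i=\E_{p\sim\mu^i}\sum_T\pi^i_p(T)w^i(T)\le1-\E_{p\sim\mu^i}\val_i(p)\le1.
\end{equation}
The uniform distribution on at least $\kappa N^r$ sets of size $r$ is $\kappa$-spread. Hence
\begin{equation}\label{many}
\val_i(p)\ge1-t\quad\text{if $p$ has at least $\kappa N^r$ $i$-completions of price at most $t$.}
\end{equation}

Put $z=1-\hat x^R-\hat x^B$ and $z^i=a^i-\hat y^i$. These functions are nonnegative by Lemma \ref{eq}(iii), and each has mass $N-2l\ge m/2$. Let $\theta^i_j$ be the maximum of $w^i$ on $\supp y^i_j$, and let $\bar w_i=\langle w^i,z^i\rangle/|z^i|$. Since $y^i$ is sorted, $\theta^i_1\le\dots\le\theta^i_s\le\bar w_i$. Moreover $w^i\ge\theta^i_j$ on $\supp y^i_{j+1}$ and $w^i\ge\theta^i_s$ on $\supp z^i$. The $j$th entry of a tuple in $\supp\mu_{y^i}$ has $w^i$-price at most $\theta^i_j$. Define
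\[
P_i=\theta^i_1+\dots+\theta^i_{s-1}+(h+1)\bar w_i,\qquad\text{so that}\quad r\theta^i_1\le P_i\le r\bar w_i.
\]

\begin{claim}\label{price}
Under {\rm(a)} we have $I_i\ge(1+\eps/r)P_i-O(\gamma)$. Under {\rm(b)} we have $I_i\ge P_i+\eps(\bar w_i-\theta^i_1)-O(\gamma)$.
\end{claim}

\begin{proof}
We omit the index $i$. Let $d_1=\theta_1$, $d_j=\theta_j-\theta_{j-1}$ for $1<j<s$, and $d_s=\bar w-\theta_{s-1}$. These numbers are nonnegative, $\sum_jd_j=\bar w\le2$, and $P=\sum_j(r-j+1)d_j$. Also
\[
mI\ge\sum_{j=1}^{s-1}\theta_jl_{j+1}+\bar w(N-2l)=\sum_{j=1}^sd_j(N-l-l_1-\dots-l_j).
\]
The last bracket is $N-|X|-|X_j|-O(\gamma N)$. By Lemma \ref{chain} it is at least
\[
(r-j+1)m+(N-v-\tau)-O(\gamma N),
\]
and $\sigma$ may be added when $j\ge2$. Therefore
\[
I\ge P+\frac{N-v-\tau}m\,\bar w+\frac\sigma m(\bar w-\theta_1)-O(\gamma),
\]
which gives both assertions.
\end{proof}

\noindent\textbf{Case 1: $P_R\le1-2\gamma$ and $P_B\le1-2\gamma$.}

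\begin{claim}\label{Z}
There is $Z\subseteq V$ with $|Z|\ge\gamma^2N$ such that $w^i(q)+w^i(T')\le1-\gamma$ for each color $i$, each $q\in\supp\mu^{i'}$ and each $h$-set $T'\subseteq Z$.
\end{claim}

\begin{proof}
If $\lambda_i=0$, then $x^{i'}=y^i$ and $z=z^i$, and we put $f_i=w^i-\theta^i_s$. Otherwise put $f_i=w^i$. In both cases $0\le f_i\le2$ on $\supp z$. Let $\bar f_i=\langle f_i,z\rangle/|z|$, and let $Z$ be the set of $u\in\supp z$ with $f_i(u)\le2\bar f_i+\gamma$ for both colors. By Markov's inequality each of these two conditions fails on at most a $2/(4+\gamma)$ fraction of the mass of $z$. So $|Z|\ge z(Z)\ge\gamma|z|/5\ge\gamma^2N$.

If $\lambda_i=0$, then
\[
w^i(q)+w^i(T')\le\theta^i_1+\dots+\theta^i_s+h(2\bar w_i-\theta^i_s+\gamma)\le P_i+\gamma\le1-\gamma.
\]
If $\lambda_i>0$, then $I_i\le2\eta^2$. Both $\hat y^i$ and $g^i$ are cheapest parts of $a^i$ that omit mass at least $\eta N$. So the vertices in their supports have price at most $mI_i/(\eta N)\le2\eta$. Also $\bar f_i\le mI_i/|z|\le4\eta^2$. Hence $w^i(q)+w^i(T')=O(\eta)$.
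\end{proof}

For $\rho^8\le\delta\le\rho$ we define two kinds of \emph{$\delta$-witness} for color $i$. If $x^i$ is $(i,\delta)$-obstructed, the $\gamma^3$-spread distribution in that definition is a witness of the first kind. If the deficiency in color $i$ exceeds $\delta$, condition $\mu^i$ on the event that $p$ has distinct entries and $1-|\pi^i_p|>\delta/2$. This event has probability at least $\delta/3$, so the resulting distribution is $\gamma^2\delta$-spread. It is a witness of the second kind. All witnesses are $\rho^9$-spread.

\begin{claim}\label{witness}
Let $\nu$ be a $\delta$-witness for color $i$, and let $\nu'$ be a witness for color $i'$ that is $\beta$-spread, where $\rho^9\le\beta\le\gamma^2$. If $\nu$ is of the first kind, assume that $\beta\ge8\delta$. Choose independently $p\sim\nu$, $q\sim\nu'$ and a uniformly random $h$-set $T'\subseteq Z$. Then $p\cup q\cup T'$ is an edge of color $i$ with probability at most $1/4$.
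\end{claim}

\begin{proof}
Fix $p$. The distribution of $q\cup T'$ is $\beta/2$-spread. If $p$ is $(i,\delta)$-poor, the probability is therefore at most $2\delta/\beta\le1/4$.

Now let $\nu$ be of the second kind, and suppose that the probability exceeds $1/4$. Conditioning on this event gives a $\beta/8$-spread probability distribution $\pi'$ on $i$-completions of $p$. By Claim \ref{Z} these completions have price at most $1-\gamma$. The measure
\[
(1-8\kappa/\beta)\pi^i_p+(1-|\pi^i_p|)\pi'
\]
is an $i$-offer for $p$. Its value is at least $\val_i(p)-8\kappa/\beta+\gamma\delta/2>\val_i(p)$, contrary to Lemma \ref{eq}(i).
\end{proof}

The sets $p,q,T'$ in Claim \ref{witness} are pairwise disjoint with probability more than $1/2$, and then their union is red or blue. So no pair of witnesses, one for each color, satisfies the hypothesis of the claim in both directions. We use this three times.

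First, since $\gamma^3\ge8\rho$, the two colors cannot both have $\rho$-witnesses of the first kind. We may assume that $x^R$ is not $(R,\rho)$-obstructed. By Lemma \ref{round}, red has deficiency more than $\rho^2$, so it has a $\gamma^2\rho^2$-spread witness of the second kind. Next, since $\gamma^2\rho^2\ge8\rho^4$, the placement $x^B$ is not $(B,\rho^4)$-obstructed. By Lemma \ref{round}, blue has deficiency more than $\rho^8$. Now both colors have witnesses of the second kind, a contradiction.

\medskip\noindent\textbf{Case 2: one of $P_R,P_B$ exceeds $1-2\gamma$.}

By symmetry let $P_R>1-2\gamma$. Under (a) this contradicts Claim \ref{price} and \eqref{budget}, so (b) holds. The same two statements now give
\[
I_R=1+O(\gamma),\qquad P_R=1+O(\gamma),\qquad\bar w_R-\theta^R_1=O(\gamma/\eps).
\]
In particular $\lambda_R=0$, $x^B=y^R$ and $z=z^R$. Moreover both $\theta^R_1$ and $\bar w_R$ equal $1/r+O(\gamma/\eps)$.

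Call a vertex $u$ \emph{dear} if $w^R(u)>1/r+1/(2r^2)$. No dear vertex lies in $\supp\hat y^R$, so $a^R=z$ on dear vertices. Since $w^R\ge\theta^R_1$ on $\supp z$, Markov's inequality gives
\begin{equation}\label{dear}
a^R(\text{dear vertices})=z(\text{dear vertices})=O(\gamma N/\eps).
\end{equation}
Let $S=\{u:w^R(u)=0\}$. An $r$-set is \emph{cheap} if it meets $S$ and has no dear vertex. Its $w^R$-price is then at most $1-1/(2r)$. Call $p\in V^s$ \emph{typical} if it has fewer than $\kappa N^r$ cheap red completions. By \eqref{budget} we have $\E\val_R(p)=O(\gamma)$, so \eqref{many} yields
\begin{equation}\label{typical}
\mu^R(\text{tuples that are not typical})=O(\gamma).
\end{equation}
For each color we have $|\Lambda^i|\le rm$, so Lemma \ref{eq}(ii) implies
\begin{equation}\label{zero}
a^i(\{u:w^i(u)=0\})\ge N-l-\frac{rm}{1-2\gamma}\ge\tau-O(\gamma N).
\end{equation}
Recall that $y^i_1$ is a cheapest part of $a^i$ of mass $\tau+4\gamma N$, and that $\tau\ge\eps m$. Hence the first entry of a tuple drawn from $\mu_{y^i}$ has $w^i$-price zero with probability $1-O(\gamma/\eps)$.

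\begin{claim}\label{lambda}
$\lambda_B>1/2$.
\end{claim}

\begin{proof}
Suppose not. Then $I_B>\eta^2$, and Lemma \ref{eq}(iii) gives $\mu^R\ge2^{-s}\mu_{y^B}$ and $z\ge z^B/2$. Let $Z'$ consist of the vertices $u\in\supp z^B$ that are not dear and satisfy $w^B(u)\le2\bar w_B-\theta^B_s$. Markov's inequality for $w^B-\theta^B_s$, together with \eqref{dear}, gives $|Z'|\ge z^B(Z')\ge m/5$.

Choose independently $p\sim\mu_{y^B}$, $q\sim\mu^B=\mu_{y^R}$ and a uniformly random $h$-set $T'\subseteq Z'$. With probability $1-O(\gamma/\eps)$ the $k$ chosen vertices are distinct, $p$ is typical, $q\cup T'$ is cheap, and the first entry of $p$ has $w^B$-price zero. Each of $p\cup T'$ and $q\cup T'$ equals a given $r$-set with probability $O(\gamma^{-s}N^{-r})$. So for typical $p$, the set $q\cup T'$ is a cheap red completion of $p$ with probability $O(\kappa\gamma^{-s})$. It follows that, with probability $1-O(\gamma/\eps)$, the set $p\cup T'$ is a blue completion of $q$ whose $w^B$-price is at most
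\[
\theta^B_2+\dots+\theta^B_s+h(2\bar w_B-\theta^B_s)\le P_B-\theta^B_1.
\]
Outside a set of $\mu^B$-measure $O(\gamma/\eps)$, each $q$ has such a completion with conditional probability at least $1/2$. It then has $\Omega(\gamma^sN^r)\ge\kappa N^r$ of them. By \eqref{budget} and \eqref{many},
\[
I_B\le P_B-\theta^B_1+O(\gamma/\eps).
\]
Comparing with Claim \ref{price} we obtain $\theta^B_1+\eps(\bar w_B-\theta^B_1)=O(\gamma/\eps)$. Hence $P_B\le r\bar w_B=O(\gamma/\eps^2)$, and so $I_B=O(\gamma/\eps^2)<\eta^2$, a contradiction.
\end{proof}

By \eqref{room} we have $l/|g^B|\le1-1/(2k+4)$. Claim \ref{lambda} therefore gives $\hat x^R\le(1-1/(4k+8))a^B$, and so
\[
a^R\ge\frac1{4k+8},\qquad z\ge\frac{a^B}{4k+8}.
\]
By the first inequality and \eqref{dear}, there are $O(\gamma N/\eps)$ dear vertices. Since $\theta^R_1>0$, the function $z$ vanishes on $S$. By the second inequality so does $g^B\le a^B$. Thus $U=\{u:g^B(u)\ge\eta\}$ is disjoint from $S$. We have $|S|\ge\tau-\eta N$ by \eqref{zero}, and
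\[
|U|\ge|g^B|-\eta N\ge N-|X|-3\eta N\ge rm+\tau/2.
\]
Every $p\in U^s$ satisfies $\mu^R(p)\ge(\eta/2N)^s$. So by \eqref{typical} only $O(\gamma\eta^{-s}N^s)$ tuples in $U^s$ are not typical.

Consider a red edge that meets $S$ and contains a tuple $p\in U^s$ with distinct entries. Either it has a dear vertex, or $p$ is not typical, or it is the union of a typical $p$ and a cheap red completion of $p$. The number of these edges is $O(\gamma/\eps+\gamma\eta^{-s}+\kappa)N^k\le\eta N^k$. Lemma \ref{SU} now gives a monochromatic $\HH$, a contradiction.\hfill$\blacksquare$

\medskip
Choose $C'=C'(k)$ so that $D^C\le\eps^{-C'}$ for all $\eps\le1/C$.

\medskip\noindent\textbf{Proof of Theorem \ref{asym}.}
Put $\eps_0=(\Delta/m)^{1/C'}$. If $\eps_0\le1/C$, then Proposition \ref{key}(a) with $\eps=\eps_0$ gives $R(\HH,\HH)\le v+\tau+\lceil\eps_0m\rceil$. Otherwise apply it with $\eps=1/C$ to the union of $\lceil C^{C'}\rceil$ disjoint copies of $\HH$. This gives $R(\HH,\HH)=O(m)=O(\eps_0m)$.\hfill$\blacksquare$

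\medskip\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\Delta=\Delta(\HH)$, $\eps=(C\Delta)^{-3}$ and $N=v+\tau-1$. If $c$ is small enough, the hypothesis implies $m\ge2D^C\Delta$. If $m'\ge m/2$, then $\sigma\ge\eps m$ and Proposition \ref{key}(b) applies. So assume that at least $m/(2\Delta)$ components of $\HH$ are stars.

Suppose that $u\to u'\to u''$. Take two star components, with $d$ and $d'$ edges. Choose greedily $d$ sets witnessing $u\to u'$ and $d'$ sets witnessing $u'\to u''$, pairwise disjoint and avoiding $u,u',u''$. Together with these three vertices they contain a red copy of the two stars, centered at $u$ and $u'$, and a blue copy, centered at $u'$ and $u''$. Delete these at most $(k-1)(d+d')+3$ vertices from $V$, and delete the two stars from $\HH$. The quantity $|\HH|+\tau(\HH)$ drops by $(k-1)(d+d')+4$.

Repeat this step, with $\to$ defined in the remaining vertex set, until it is impossible or has been done $t=\lceil\eps m\rceil+1$ times. There are enough stars for this. We are left with a set $V'$ and a hypergraph $\HH'$ that has at least $m-2t\Delta\ge m/2$ edges. It suffices to find a monochromatic $\HH'$ in $V'$, since the deleted stars are available in both colors.

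If $t$ steps were made, then $|V'|\ge|\HH'|+\tau(\HH')+\lceil\eps m\rceil$, and Proposition \ref{key}(a) applies to a subset of $V'$. Otherwise Lemma \ref{twins} applies to any $|\HH'|+\tau(\HH')-1$ vertices of $V'$.\hfill$\blacksquare$

\section{Concluding remarks and open problems}

Theorem \ref{main} does not answer Question \ref{Q} completely. Our exponent $c$ is very small, while the counterexamples in Proposition \ref{sharp}(i) have maximum degree of order $\sqrt m$. It would be interesting to know whether \eqref{lower} is attained by every half-loose hypergraph with $\Delta\le c\sqrt m$, or even with $\Delta\le c\tau$.

Our proof also needs $m$ to be large in terms of $k$, so it says nothing about the short cycles covered by Theorem \ref{OS}. One may ask whether, for every $\Delta$ and all $k\ge k_0(\Delta)$, the formula of Corollary \ref{cor} holds for all graphs of maximum degree $\Delta$, whatever their size. Proposition \ref{sharp}(i) with $t=1$ shows that $k_0(\Delta)$ would have to grow at least linearly.

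Finally, Proposition \ref{sharp}(ii) uses unbounded degrees. We do not know whether the $3$-uniform expansions of all large graphs of bounded degree attain \eqref{lower}.

\section{Appendix A}

\noindent\textbf{Proof of Lemma \ref{chain}.}
A tail vertex in a cover can be replaced by a core vertex of the same edge, so there is a minimum cover $X_1\subseteq X$. Call an edge \emph{needy} if it has exactly one vertex in the set under construction. Initially that set is $X_1$; let $a$ be the number of edges that are not needy at this point. As long as possible, add a new vertex that lies in at least two needy edges. Such a vertex belongs to $X$. Suppose that $b$ vertices are added, giving a set $X'$. Then at least $a+2b$ and at most $a+\Delta b$ edges are not needy. Adding a core vertex from each needy edge gives $X_2\subseteq X$ with $|X_2|\le\tau+m-a-b$.

Let $e$ be an edge at distance more than two, in the line graph, from all edges that are not needy for $X'$. Let $u$ be its vertex in $X'$. Any other vertex of an edge through $u$ is outside $X'$ and lies only in needy edges, so it has degree one. Thus the component of $e$ is a star. Hence $m'\le(k\Delta)^2(a+\Delta b)$, and $a+b\ge\sigma$.

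For $2\le j<s$ obtain $X_{j+1}$ from $X_j$ by adding a core vertex from each edge that has only $j$ vertices in $X_j$. Then $X_s=X$. For $j\ge s$ add one new tail vertex from every edge.\hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Lemma \ref{round}.}
In this proof all completions and poor sets refer to color $i$ and to $\delta$.

\smallskip\noindent\textbf{Step 1: the poor sets.}
Let $\mathcal P$ be the family of poor $s$-sets that underlie tuples in $\supp\mu_x$. Take a maximal $\mathcal F\subseteq\mathcal P$ with maximum degree at most $D$ in which no two members share two vertices. If $|\mathcal F|\ge\gamma^3DN$, the uniform distribution on $\mathcal F$ shows that $x$ is obstructed. So the set $Y$ of vertices of degree $D$ in $\mathcal F$ has size at most $s\gamma^3N$. The pairs contained in members of $\mathcal F$ form a graph $\Gamma$ of maximum degree at most $sD$. By maximality, every member of $\mathcal P$ meets $Y$ or contains an edge of $\Gamma$.

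Let $x'_j$ be $x_j$ with its values on $Y$ changed to zero. Then $l'_j:=|x'_j|\ge(1-s\gamma^2)l_j$. Let $\mu'_e$ be the distribution of the ordered core of $e$ when the distributions $x'_j/l'_j$ are used. The average of the $\mu'_e$ is at most $(1+\gamma)\mu_x$. With this average in place of $\mu_x$, the deficiency is at most $2\delta^2$ and the load $\Lambda'$ satisfies
\[
\Lambda'\le\omega:=(1-2\gamma)(1-\hat x)+\gamma.
\]

\smallskip\noindent\textbf{Step 2: placing the cores.}
Independently put each $u\in V$ into at most one of the sets $V_1,\dots,V_s,W,Q$. The respective probabilities are $(1-2\gamma)x'_1(u),\dots,(1-2\gamma)x'_s(u)$, $\omega(u)$ and $\gamma$. Abort if some $|V_j|$ differs from its mean by more than $N^{2/3}$. Otherwise $|V_j|\ge|L_j|+\gamma N$, and we let $\phi$ consist of independent uniformly random injections $L_j\to V_j$.

Take at most $2s$ distinct vertices $a_t\in L_{j_t}$, distinct vertices $u_t\in V$, and a set $T$ of at most $2r$ other vertices of $V$. Condition on the sets to which the $u_t$ and the vertices of $T$ are assigned, and apply Chernoff's bound to the sizes $|V_j|$. This gives
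\begin{equation}\label{indep}
\Pr[\phi(a_t)=u_t\text{ for all }t,\ T\subseteq W]=(1\pm N^{-1/4})\prod_t\frac{x'_{j_t}(u_t)}{l'_{j_t}}\prod_{u\in T}\omega(u).
\end{equation}
Write $\phi(e)$ for the image of the ordered core of $e$. For $r$-sets $T\subseteq W$ put
\[
f(e,T)=\pi_{\phi(e)}(T)\Big/\prod_{u\in T}\omega(u),
\]
and put $f(e,T)=0$ for other $T$. Let $M_e=|\pi_{\phi(e)}|$. If we abort, $f$ and $M_e$ are zero. Set $S_e=\sum_Tf(e,T)$ and $S_u=\sum_e\sum_{T\ni u}f(e,T)$. With $\Theta=\gamma^{-r}/\kappa\le D^{1/10}$ we always have
\begin{equation}\label{codeg}
\sum_{T\ni u}f(e,T)\le\frac\Theta N,\qquad\sum_e\sum_{T\supseteq\{u,u'\}}f(e,T)\le\frac\Theta D\quad(u\ne u').
\end{equation}

Expand $(S_e-M_e)^2$. By \eqref{codeg}, the pairs of intersecting sets $T,T'$ contribute $O(\Theta^2/N)$ to $S_e^2$. Applying \eqref{indep} to the other terms gives $\E(S_e-M_e)^2=O(N^{-1/4})$. Also $\sum_e\E M_e\ge(1-N^{-1/4})(1-2\delta^2)m$.

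Next condition on $u\in W$, and put $M=\Lambda'(u)/\omega(u)\le1$. By \eqref{indep} the mean of $S_u$ is $(1\pm N^{-1/4})M$. We split the terms $f(e,T)f(e',T')$ of $S_u^2$ into three groups.
\begin{itemize}
\item Those with $e\cap e'=\emptyset$ and $T\cap T'=\{u\}$ have total mean at most $(1+N^{-1/4})M^2$, by \eqref{indep}.
\item Those with $e\cap e'\ne\emptyset$ sum to at most $k\Delta m(\Theta/N)^2$, by \eqref{codeg}.
\item Those with $|T\cap T'|\ge2$ sum to at most $r\Theta^2/D$, by \eqref{codeg}.
\end{itemize}
Hence the conditional mean of $(S_u-M)^2$ is at most $D^{-1/2}$, and $\E\max(S_u-1,0)\le D^{-1/4}$. It follows that
\[
\Phi=\sum_e\min(S_e,1)-\sum_u\max(S_u-1,0)
\]
has mean at least $(1-3\delta^2)m$. As $\Phi\le m$, we have $\Phi\ge(1-6\delta^2)m$ with probability at least $1/2$.

By \eqref{indep}, the expected number of edges $e$ for which $\phi(e)$ contains an edge of $\Gamma$ is $O(D/\gamma)$. So with probability at least $0.9$ there are at most $D^2$ of them. Finally, an $s$-set that is not poor has more than $\delta N/r$ disjoint completions. By Chernoff's bound, with probability at least $0.9$ every such set has at least $\gamma^r\delta N/(2r)$ disjoint completions in $Q$. Fix an outcome with all three properties.

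\smallskip\noindent\textbf{Step 3: choosing the tails.}
Regard $f$ as a weighting of the $(r+1)$-uniform hypergraph with edges $\{e\}\cup T$. Decrease it until all $S_e$, and then all $S_u$, are at most $1$. The remaining total weight is at least $\Phi$, and by \eqref{codeg} every pair of vertices has weight at most $D^{-1/2}$. For a large integer $K$, take $\lfloor Kf(e,T)\rfloor$ copies of each edge and add a new vertex to each copy. Apply Theorem \ref{MR} with $j=r+2$ and take the largest color class. This gives pairwise disjoint completions in $W$ for at least $(1-O(D^{-1/(4k)}))\Phi\ge(1-7\delta^2)m$ edges of $\HH$.

At most $sD^2$ vertices lie in cores whose images contain an edge of $\Gamma$. Move them one at a time. Each goes to an unused vertex of its set $V_j$ that is not $\Gamma$-adjacent to the current image of any core vertex sharing an edge with it. This is possible since $\gamma N>k^2\Delta D$. Discard the completions of the at most $s\Delta D^2\le\delta^2m$ edges affected.

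Now the image of every core lies in $\supp\mu_x$, avoids $Y$ and contains no edge of $\Gamma$. So it is not poor. At most $8\delta^2m$ edges lack a completion. Since $8r\delta^2m<\gamma^r\delta N/(2r)$, they can be completed greedily in $Q$.\hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Lemma \ref{eq}.}
The families $(x^i,w^i,(\pi^i_p)_p)_{i\in\{R,B\}}$ form a nonempty compact convex set. To each family assign the set of all new families in which, for each color $i$,
\begin{itemize}
\item the new offers have maximum value for the old $w^i$;
\item the new price function $w$ maximizes $\langle w,\Lambda^i-(1-2\gamma)a^i\rangle$, where $\Lambda^i$ and $a^i$ are the old ones;
\item the new $x^{i'}$ has the form in (iii) for the old $a^i$ and $w^i$.
\end{itemize}
The functions $y^i$ and $g^i$ exist, since we can fill $a^i$ in order of increasing price. The formula in (iii) gives a placement, because $l\le|g^i|$ by \eqref{room}. The assigned set is convex, since the cheapest parts of a given mass form a convex set. The assignment has a closed graph, because the objective functions and $\lambda$ are continuous and being a cheapest part is a closed condition in $(f,a,w)$. Kakutani's theorem \cite{Kak} states that an assignment with these properties has a fixed point.

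A fixed point satisfies (i) and (iii). Suppose that $\Lambda^i(u)>(1-2\gamma)a^i(u)$. Then $w^i(u)=2$, so no offer of maximum value uses $u$. This gives $\Lambda^i(u)=0$, which is impossible. If $\Lambda^i(u)<(1-2\gamma)a^i(u)$, then $w^i(u)=0$. This proves (ii).\hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Lemma \ref{pure}.}
Let $\mathcal M$ be the given family of pure sets. Only $O(\Delta)$ vertices lie in $Y(q)$ for more than $m/(4k)$ members $q$ of $\mathcal M$. Delete the members containing such a vertex, and let $A'$ be the union of the others. Then $|A'|\ge v-2\zeta N$.

Choose disjoint red edges one at a time, each with at least $s$ vertices in $A'$ and at least one outside. Stop when the chosen edges and $A'$ together cover at least $v$ vertices, or when no further edge can be chosen. The number $t$ of chosen edges is at most $2\zeta N$.

Suppose that fewer than $v$ vertices are covered. Then at least $\tau$ vertices are uncovered, and at least $|A'|-kt\ge v-\tau$ vertices of $A'$ lie in no chosen edge. Map $X_1$ to the former and the rest of $\HH$ to the latter. The image of each edge has its tail in $A'$ and a vertex outside $A'$. It could not be chosen, so it is blue.

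Now suppose that at least $v$ vertices are covered. As $t\le m/(k\Delta)$, there are $t$ disjoint edges in $\HH$. Map them onto the chosen edges, with their cores going into $A'$. Since $v\ge sm+\tau$, at least $|A'|/s-kt\ge m$ members of $\mathcal M$ avoid the chosen edges. Reserve $m-t$ of them.

At least $v-kt$ vertices of $A'$ lie in no chosen edge. So we can map the rest of $\HH$, apart from $s$ tail vertices in each of the other $m-t$ edges, injectively to unused and unreserved vertices of $A'$. The mapped part of such an edge $e$ is an $r$-set $T_e\subseteq A'$. For a reserved set $q$, the edge $T_e\cup q$ is red if $T_e\cap Y(q)=\emptyset$. This condition fails for at most $k\Delta^2$ edges $e$ when $q$ is fixed, and for at most $m/4$ sets $q$ when $e$ is fixed. Both numbers are less than $(m-t)/2$. By Hall's theorem the edges can be matched to reserved sets, which gives a red $\HH$.\hfill$\blacksquare$

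\medskip\noindent\textbf{Proof of Lemma \ref{SU}.}
We may assume that $|S|\le\tau$. Call the red edges in the hypothesis \emph{bad}, and let $d(J)$ be the number of bad edges containing a set $J$. A set $J$ with $|J|\le s$ is \emph{heavy} if $d(J)>\sqrt\eta N^{k-|J|}$. There are $O(\sqrt\eta N^j)$ heavy $j$-sets, and the empty set is not heavy.

For $u\in X_1$ let $F(u)$ consist of the edges whose only vertex in $X_1$ is $u$. It is nonempty because $X_1$ is a minimum cover. Put $t=\lceil\zeta^2N\rceil$. Choose $u_1,\dots,u_t\in X_1$ so that no edge of $\HH$ meets two of the hypergraphs $F_j=F(u_j)$. This can be done greedily, since each choice excludes at most $(k\Delta)^3$ vertices and $t(k\Delta)^3\le\tau$.

We embed $F_1,\dots,F_t$ in turn, disjointly and in blue, into $V\setminus S$, so that the image of the core vertices of $F_j$ contains no heavy set. When $F_j$ is reached, let $A$ be the unused part of $V\setminus S$. Then $|A|\ge v-1-k\Delta t$. Take a maximal family of disjoint sets that are pure in $A$. If it leaves fewer than $\zeta^2N$ vertices of $A$ uncovered, Lemma \ref{pure} finishes the proof. Otherwise map the core vertices of $F_j$ by a random injection into the uncovered vertices. The image contains a heavy set with probability $O((k\Delta)^s\sqrt\eta\,\zeta^{-2s})<1$, so fix an injection for which it does not. No core is mapped to a pure set and $|F_j|\le k\Delta$. Hence blue tails can be chosen greedily in $A$.

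We extend the embedding one vertex at a time. First the rest of $X_1$ goes into $S$, then the remaining tail vertices go into $U$, and then all other vertices go anywhere. At every step at least $\zeta^2N/2$ permitted vertices are unused, because $|S|-(\tau-t)$, $|U|-rm-k\Delta t$ and $N-v$ all exceed this number. For each edge in none of $F_1,\dots,F_t$ we maintain the following condition: if it has $j$ unmapped vertices and $J$ is the image of the others, then
\[
d(J)<(\zeta^3N)^j.
\]
This holds at the start, when $J$ is not heavy. As $\sum_{u\notin J}d(J\cup\{u\})=j\,d(J)$, at most $k\zeta^3N$ choices of the next vertex violate the condition for a given edge. Since $k\Delta\zeta^3<\zeta^2/2$, a valid choice always exists.

At the end no edge is mapped to a bad edge. An edge in none of $F_1,\dots,F_t$ contains a vertex of $X_1\setminus\{u_1,\dots,u_t\}$, and that vertex lies in no $F_j$. So the image of the edge meets $S$ and has its tail in $U$. It is not bad, and therefore it is blue.\hfill$\blacksquare$

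\medskip\noindent\textbf{Proof of Lemma \ref{twins}.}
Let $V_B$ be the set of vertices that receive an arrow, and let $V_R=V\setminus V_B$. Every arrow goes from $V_R$ to $V_B$. If one of these classes has fewer than $\tau$ vertices, discard it; the other then has at least $v$ vertices. So each remaining class has at least $\eps m$ vertices. If $u\not\to u'$, then at most $2k^2\Delta N^{k-2}$ sets $T$ make $T\cup\{u\}$ red and $T\cup\{u'\}$ blue.

Put $\beta=\eps^{-k}/N$. A random tuple of \emph{type} $j$ has $j$ entries from $V_B$ and $k-j$ from $V_R$, chosen uniformly and independently. We consider only types that use the remaining classes. Replace one entry, which may be random or prescribed, by a new random vertex of its class. With probability $1-O(\beta)$ both tuples have distinct entries and the same color. Replacing the entries one at a time, we see that there is a color $\chi_j$ that a tuple of type $j$ has with probability $1-O(\beta)$, even when one entry is prescribed. Similarly, replacing an entry from $V_B$ by one from $V_R$ turns a red edge into a blue one with probability $O(\beta)$. So if $\chi_j$ is red, then $\chi_{j-1}$ is red.

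We claim that the vertices of $\HH$ can be assigned to the classes, respecting their sizes, so that all edges get types of the same color. This is clear if all the $\chi_j$ agree. Otherwise there is $1\le j\le k$ such that exactly the types $j,\dots,k$ are blue. Lemma \ref{chain} gives $|X_j|+|X_{k+1-j}|\le v+\tau=N+1$. Hence $|V_B|\ge|X_j|$ or $|V_R|\ge|X_{k+1-j}|$. In the first case assign $X_j$ to $V_B$, and all types are blue. In the second assign $X_{k+1-j}$ to $V_R$, and all types are red.

Add isolated vertices to $\HH$ to fill the classes, and choose a uniformly random bijection on each class. Consider the events that an edge is mapped in a specified way onto a $k$-set of the wrong color. For each vertex of $\HH$, and for each vertex of $V$, the events involving it have total probability $O(\Delta\beta)<1/(8k)$. Theorem \ref{LLL} gives a monochromatic $\HH$.\hfill$\blacksquare$

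\medskip\noindent\textbf{Proof of Proposition \ref{sharp}.}
(i) Put $a=\lfloor(d-1)/k\rfloor$. Among $|\HH|+a-t-1$ vertices fix disjoint sets $S_1,S_2$ of sizes $a$ and $(k-1)a$. Their union $S$ has fewer than $d$ vertices. Color an edge red if it avoids $S$, or if it meets $S_1$ and has at least two vertices in $S$. Color all other edges blue.

Each edge of a red star centered in $S$ would contain another vertex of $S$. So the centers of a red $\HH$ lie outside $S$. Then at most $a$ of its edges meet $S$, each with at most $k-2$ vertices in $S_2$. It therefore misses at least $a$ vertices.

Each edge of a blue star centered outside $S$ would contain its own vertex of $S$. So the centers of a blue $\HH$ lie in $S$. It then contains a vertex of $S_1$ only as a center, and misses at least $a-t$ vertices. But a copy of $\HH$ misses exactly $a-t-1$ vertices.

\smallskip
(ii) The coloring is a variant of the clique colorings in \cite{CFR,KR}. Let $q=\lfloor k/2\rfloor+1$ and fix an integer $b>q/c$. Let $\HH$ consist of $t^b$ disjoint copies of the expansion of the complete $q$-uniform hypergraph on $t$ vertices, and let $t\to\infty$. Call these $t$-sets the \emph{bodies}. The assertions about degrees and $\tau$ are immediate.

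Fix a small $\delta>0$ and take disjoint sets $A,B$ of equal size between $|\HH|/2$ and $|\HH|$. Mark each pair inside $A$ or inside $B$ independently with probability $\delta$. The number of vertices is polynomial in $t$, and a $\lceil\sqrt t\,\rceil$-set contains $\Omega(t)$ edge-disjoint $q$-cliques. So a union bound shows that, with high probability, the following hold for subsets of $A$ and of $B$. Every set of at least $\sqrt t$ vertices contains a marked $q$-clique, and every set of between $t/2$ and $t$ vertices has marked density at most $2\delta$.

An edge with at least $q$ vertices in $A$ is red exactly when it contains a marked $q$-clique in $A$. An edge with at least $q$ vertices in $B$ is blue exactly when it contains a marked $q$-clique in $B$. Since $2q>k$, no edge is subject to both rules. Other edges are colored arbitrarily.

In a red copy of $\HH$, no body contains a marked $q$-clique in $B$. So each body has fewer than $\sqrt t$ vertices in $B$. Hence all but an $O(\delta)$ fraction of its $q$-subsets lie in $A$ and contain no marked pair. The red edge through such a subset contains a marked $q$-clique in $A$, with at most one vertex in the body. As $q-1\ge k-q$, all vertices of degree one in that edge lie in $A$. Thus $|A|\ge(1-O(\delta))|\HH|$. In the same way a blue copy forces $|B|\ge(1-O(\delta))|\HH|$. Therefore $R(\HH,\HH)\ge(2-O(\delta))|\HH|$ for all large $t$, and $\delta$ was arbitrary.\hfill$\blacksquare$

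\end{document}
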